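\documentclass{amsart}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\p}{\partial}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[Lagrangian intersections and catastrophes: a short proof]
{A short proof that local Lagrangian intersections are classified by function germs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lagrangian intersections, stable right equivalence, generating functions}
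\subjclass[2020]{53D12, 58K35, 58K05}

\begin{abstract}
By a theorem of Offen, two germs of pairs of Lagrangian submanifolds of the same dimension are symplectomorphic exactly when their generating functions are stably right equivalent. We give a short proof. A symplectomorphism yields one explicit function which is a stabilisation of both generating functions. Conversely, a stable right equivalence lifts to a symplectomorphism, from which the additional variables are removed by the implicit function theorem. The proof needs no homotopy method, no separation of the degenerate from the nondegenerate directions, and no uniqueness theorem for the splitting lemma. It also applies to non-isolated intersections and to families.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Catastrophe theory classifies the critical points of smooth functions and describes how they break up under perturbation \cite{AGV}. Nondegenerate directions do not contribute to this behaviour, so functions are compared in the following way.

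\begin{definition}[stable right equivalence]
A {\em critical germ} is a smooth germ $f\colon(\R^n,0)\to(\R,0)$ with $\nabla f(0)=0$. Critical germs $f$ and $g$ are {\em right equivalent} if $f=g\circ r$ for a diffeomorphism germ $r$ fixing $0$. They are {\em stably right equivalent} if $f(x)+Q(u)$ and $g(y)+Q'(v)$ are right equivalent for some nondegenerate quadratic forms $Q$, $Q'$ in additional variables.
\end{definition}

The critical points of $f$ are the points at which two Lagrangian submanifolds of $T^\ast\R^n$ meet, namely the zero section $O=\{\xi=0\}$ and the graph $\Lambda_f=\{\xi=\nabla f(x)\}$. This suggests a second, geometric way to compare functions.

\begin{definition}[Lagrangian contact problems and their equivalence]
A {\em Lagrangian contact problem} $(X,\Lambda,z)$ in a symplectic manifold $Z$ consists of Lagrangian submanifolds $X,\Lambda\subset Z$ and a point $z\in X\cap\Lambda$. It is {\em contact equivalent} to a problem $(X',\Lambda',z')$ in $Z'$ if some symplectomorphism germ $(Z,z)\to(Z',z')$ takes $X$ to $X'$ and $\Lambda$ to $\Lambda'$. We denote this relation by $\cong$. A critical germ $f$ is a {\em generating function} of $(X,\Lambda,z)$ if
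\[
(X,\Lambda,z)\cong\cP_f\coloneqq(O,\Lambda_f,0).
\]
\end{definition}

For tangential intersections the two points of view were identified by Golubitsky and Guillemin, who used a result of Tougeron \cite{Tougeron}.

\begin{theorem}[\cite{GG}]\label{thm:GG}
Critical germs $f$ and $g$ on $\R^n$ with vanishing Hessians at $0$ are right equivalent if and only if $\cP_f\cong\cP_g$.
\end{theorem}

The general case is due to Offen. The purpose of this paper is to give a simpler proof of his theorem.

\begin{theorem}[{\cite[Theorem 1.2]{Offen}}]\label{thm:main}
Every Lagrangian contact problem has a generating function. Let $f$ and $g$ be any generating functions of two Lagrangian contact problems in symplectic manifolds of equal dimension. Then the problems are contact equivalent if and only if $f$ and $g$ are stably right equivalent.
\end{theorem}

In particular, all generating functions of one problem are stably right equivalent. The intersection point is assumed to be isolated in \cite{Offen}; we will not need this.

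\begin{example}\label{ex:shear}
Let $f(x)=\frac12x^2$ and $g(y)=-\frac12y^2$. These germs are not right equivalent, but the shear $(y,\eta)=(x-2\xi,\xi)$ takes $\cP_f$ to $\cP_g$ (compare \cite[Example 1.1]{Offen}). With $S(y,\xi)=y\xi+\xi^2$ the shear is described by $x=\p_\xi S$, $\eta=\p_yS$. The function $f(x)+S(y,\xi)-\xi x$ of three variables can be written in two ways,
\[
\tfrac12x^2+\xi\,(y+\xi-x)=-\tfrac12y^2+\tfrac12(x-\xi)^2+\tfrac12(y+\xi)^2,
\]
and this identity is a stable right equivalence between $f$ and $g$.
\end{example}

The proof in \cite{Offen} splits a generating function into a quadratic part and a part with vanishing 2-jet, and follows the two parts through each construction. We avoid this decomposition in both directions.

\begin{itemize}
\item
To obtain a stable right equivalence, \cite{Offen} compares the canonical 1-forms of two cotangent bundle structures and decomposes the resulting correction term into blocks. One block is normalised using Sylvester's law, and the others are removed by integrating a time-dependent vector field. We show instead that the computation of Example~\ref{ex:shear} always works (Proposition~\ref{prop:forward}).

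\item
To obtain a contact equivalence, \cite{Offen} quotes from \cite{WeinsteinFamilies} that stably right equivalent germs with vanishing 2-jets are right equivalent, and then composes four symplectomorphisms. We lift the stable equivalence as it stands and cancel the additional variables symplectically (Lemma~\ref{lem:cancel}). Signatures play no role there, since all nondegenerate quadratic forms in $m$ variables define the same contact problem up to equivalence.
\end{itemize}

Several ingredients have a history. The expression $f(x)+S(y,\xi)-\xi\cdot x$ is an instance of the classical composition rule for generating functions \cite{BatesWeinstein,Hormander}. What matters here is that it is visibly a stabilisation of $f$ when the zero section is preserved. The idea of comparing two functions by embedding both into a function of more variables appears in Joyce's theory of d-critical loci \cite{Joyce}. Bussi \cite{Bussi} applies it to holomorphic Lagrangian intersections, using polarisations which are transverse to each other; see also \cite[\S6]{GS}. Our formula requires no such transversality and hence no auxiliary polarisation. Greuel and Pfister \cite[Theorem 2.1]{GP} cancel quadratic forms from functions by solving an implicit equation, when the remaining functions have vanishing 2-jets. Lemma~\ref{lem:cancel} is a symplectic counterpart of their argument, which needs no assumption on the remaining factors. We are not aware of an earlier source for it.

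Both halves of the proof depend smoothly on parameters, so they also yield Offen's theorem for families. Its terms are explained in Section~\ref{sec:families}.

\begin{theorem}[{\cite[\S3]{Offen}}]\label{thm:families}
For parameter-dependent Lagrangian contact problems in symplectic manifolds of equal dimension, contact equivalence amounts to stable right equivalence, as unfoldings, of their generating families.
\end{theorem}

Section~\ref{sec:germs} contains the complete proof of Theorem~\ref{thm:main}. Parameters are added in Section~\ref{sec:families}. In Section~\ref{sec:conclusion} we deduce the one-to-one correspondences of \cite{Offen} and recover Theorem~\ref{thm:GG}.

\section{Lagrangian contact problems and function germs}\label{sec:germs}

All maps and submanifolds are smooth germs, and $T^\ast\R^n$ carries the form $\dd\xi\wedge\dd x=\sum_j\dd\xi_j\wedge\dd x_j$. Apart from calculus we use only the local Darboux--Weinstein theorem \cite{WeinsteinLag}: if $X\subset Z$ is Lagrangian and $z\in X$, then some symplectomorphism germ $(Z,z)\to(T^\ast\R^n,0)$ takes $X$ to $O$. In the terminology of \cite{Offen}, such a chart is a cotangent bundle structure over $X$ together with coordinates on $X$ centred at $z$. Thus our generating functions are those of \cite{Offen}.

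We begin with two standard facts and include their usual proofs.

\begin{lemma}[existence of generating functions]\label{lem:exist}
Every Lagrangian contact problem $(X,\Lambda,z)$ has a generating function.
\end{lemma}

\begin{proof}
We may assume $Z=T^\ast\R^n$, $X=O$ and $z=0$. Write $T_0\Lambda=\{(Uc,Vc)\mid c\in\R^n\}$ with square matrices $U,V$. This space is Lagrangian, so $U^\top V=V^\top U$, and
\[
(U+iV)^\ast(U+iV)=U^\top U+V^\top V
\]
is positive definite. Hence the polynomial $\det(U+tV)$ is not identically zero. For a real $t$ which is not a root, the symplectic map $(x,\xi)\mapsto(x+t\xi,\xi)$ fixes $O$ and takes $\Lambda$ to the graph of a 1-form. This form is closed and vanishes at $0$, so it is $\dd f$ for a critical germ $f$.
\end{proof}

\begin{lemma}[Morse lemma with parameters, cf.\ \cite{Hormander}]\label{lem:morse}
Let $F(y,q)$ be a function germ at $0$ with $\p_qF(0)=0$ and $\p_q^2F(0)$ invertible. Let $q=c(y)$ be the solution of $\p_qF=0$ with $c(0)=0$. Then there are coordinates $(y,v)$ centred at $0$ and a nondegenerate quadratic form $Q$ such that
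\[
F=F(y,c(y))+Q(v).
\]
\end{lemma}

\begin{proof}
Put $e=q-c(y)$. By Taylor's formula, $F=F(y,c(y))+e^\top M(y,e)\,e$ with $M$ smooth and symmetric and $M_0=M(0,0)$ invertible. The map $R\mapsto R^\top M_0R$ from square matrices to symmetric matrices is a submersion at the identity $I$, because its derivative sends $\frac12M_0^{-1}N$ to $N$ for symmetric $N$. Therefore $M=R^\top M_0R$ for a smooth $R(y,e)$ with $R(0,0)=I$. Take $v=R(y,e)\,e$ and $Q(v)=v^\top M_0v$.
\end{proof}

We now pass from symplectomorphisms to functions.

\begin{proposition}\label{prop:forward}
If $f$ and $g$ are critical germs on $\R^n$ with $\cP_f\cong\cP_g$, then $f$ and $g$ are stably right equivalent.
\end{proposition}

\begin{proof}
Let $\Phi\colon(x,\xi)\mapsto(y,\eta)$ be a contact equivalence from $\cP_f$ to $\cP_g$. Put $A=\p_xy(0)$, $B=\p_\xi y(0)$ and $H=\Hess f(0)$. The matrices $A$ and $A+BH$ are invertible, since they are the Jacobians at $0$ of $\Phi\colon O\to O$ and $\Phi\colon\Lambda_f\to\Lambda_g$ in the coordinates $x$ and $y$.

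As $A$ is invertible, $(y,\xi)$ are coordinates on the source of $\Phi$. As $\Phi$ is symplectic, the form $x\cdot\dd\xi+\eta\cdot\dd y$ is closed. Its primitive $S(y,\xi)$ with $S(0,0)=0$ satisfies
\begin{equation}\label{eq:S}
\Phi\bigl(\p_\xi S(y,\xi),\,\xi\bigr)=\bigl(y,\,\p_yS(y,\xi)\bigr),
\end{equation}
and $\p_\xi S=A^{-1}(y-B\xi)$ to first order at $0$. Since $\Phi(O)=O$, we have $\p_yS(y,0)=0$, so $S(y,0)=0$. Hence
\[
S(y,\xi)=\xi\cdot s(y,\xi),\qquad s(y,\xi)=\int_0^1(\p_\xi S)(y,t\xi)\,\dd t.
\]
Now regard $y,x,\xi$ as $3n$ independent variables and set
\begin{equation}\label{eq:F}
F(y,x,\xi)=f(x)+S(y,\xi)-\xi\cdot x.
\end{equation}
We express $F$ in two coordinate systems.

First let $w=s(y,\xi)-x$. Since $s(0)=0$ and $\p_ys(0)=A^{-1}$, the functions $(x,\xi,w)$ are coordinates centred at $0$, and
\begin{equation}\label{eq:first}
F=f(x)+\xi\cdot w.
\end{equation}

Next treat $y$ as a parameter. The derivatives
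\begin{equation}\label{eq:crit}
\p_xF=\nabla f(x)-\xi,\qquad\p_\xi F=\p_\xi S(y,\xi)-x
\end{equation}
vanish at $0$. A vector $(\dot x,\dot\xi)$ in the kernel of $\p^2_{(x,\xi)}F(0)$ satisfies $\dot\xi=H\dot x$ and $\dot x=-A^{-1}B\dot\xi$. Thus $(A+BH)\dot x=0$, and the vector is zero. Lemma~\ref{lem:morse} gives centred coordinates $(y,v)$ in which
\begin{equation}\label{eq:second}
F=h(y)+Q(v),
\end{equation}
where $h(y)$ is the value of $F(y,\cdot,\cdot)$ at its critical point $(x,\xi)$. By \eqref{eq:crit} and \eqref{eq:S}, this point lies on $\Lambda_f$ and is mapped by $\Phi$ to $(y,\p_yS(y,\xi))$, which therefore lies on $\Lambda_g$. Consequently
\[
\nabla h(y)=\p_yF(y,x,\xi)=\p_yS(y,\xi)=\nabla g(y).
\]
As $h(0)=0$, we get $h=g$. The quadratic forms $\xi\cdot w$ and $Q(v)$ are nondegenerate, so \eqref{eq:first} and \eqref{eq:second} prove the claim.
\end{proof}

For the converse we multiply contact problems factor by factor,
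\[
(X_1,\Lambda_1,z_1)\times(X_2,\Lambda_2,z_2)=\bigl(X_1\times X_2,\,\Lambda_1\times\Lambda_2,\,(z_1,z_2)\bigr).
\]

\begin{definition}[standard transverse problem]
Give $\R^m\times\R^m$ the coordinates $(a,b)$ and the form $\dd b\wedge\dd a$. The {\em standard transverse problem} is $\cT_m=(\{b=0\},\{a=0\},0)$.
\end{definition}

\begin{lemma}[cancellation of a transverse factor]\label{lem:cancel}
Let $\cP=(X,\Lambda,z)$ and $\cP'=(X',\Lambda',z')$ be Lagrangian contact problems in $(Z,\omega)$ and $(Z',\omega')$. If $\cP\times\cT_m\cong\cP'\times\cT_m$, then $\cP\cong\cP'$.
\end{lemma}

\begin{proof}
Write the given equivalence as $(p,a,b)\mapsto(p',a',b')$. Then
\begin{align}
p\in X,\ b=0\quad&\Longrightarrow\quad p'\in X',\ b'=0,\label{eq:X}\\
p\in\Lambda,\ a=0\quad&\Longrightarrow\quad p'\in\Lambda',\ a'=0.\label{eq:L}
\end{align}
Taking $p=z$ shows that $\p_ab'$ and $\p_ba'$ vanish at $(z,0,0)$. For $t\neq0$ consider the equations
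\begin{equation}\label{eq:loop}
a'(p,a,b)=t\,a,\qquad b'(p,a,b)=t^{-1}b.
\end{equation}
Their Jacobian with respect to $(a,b)$ at $(z,0,0)$ is block diagonal, with blocks $\p_aa'-tI$ and $\p_bb'-t^{-1}I$. Fix $t$ such that both blocks are invertible; only finitely many values are excluded. By the implicit function theorem, \eqref{eq:loop} has a unique small solution $(a(p),b(p))$ for $p$ near $z$. Define $\Psi\colon(Z,z)\to(Z',z')$ by
\[
\Psi(p)=p'\bigl(p,a(p),b(p)\bigr).
\]

The given equivalence satisfies $(p')^\ast\omega'+\dd b'\wedge\dd a'=\omega+\dd b\wedge\dd a$. On the solution set of \eqref{eq:loop} we have $\dd b'\wedge\dd a'=\dd b\wedge\dd a$, so $\Psi^\ast\omega'=\omega$. Since $\dim Z=\dim Z'$, it follows that $\Psi$ is a symplectomorphism germ.

Let $p\in X$ be near $z$. As the first block is invertible, $a'(p,a,0)=ta$ has a small solution $a$. By \eqref{eq:X}, the pair $(a,0)$ also solves the second equation of \eqref{eq:loop}. Uniqueness gives $b(p)=0$, and then $\Psi(p)\in X'$ by \eqref{eq:X}. In the same way, the second block and \eqref{eq:L} give $a(p)=0$ and $\Psi(p)\in\Lambda'$ for $p\in\Lambda$. The inclusions $\Psi(X)\subset X'$ and $\Psi(\Lambda)\subset\Lambda'$ are equalities of germs because the dimensions agree.
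\end{proof}

\begin{proposition}\label{prop:backward}
If $f$ and $g$ are stably right equivalent critical germs on $\R^n$, then $\cP_f\cong\cP_g$.
\end{proposition}

\begin{proof}
Let $f+Q=(g+Q')\circ r$, where the nondegenerate forms $Q$ and $Q'$ necessarily have the same number $m$ of variables. The cotangent lift $(q,\zeta)\mapsto(r(q),\D r(q)^{-\top}\zeta)$ is symplectic, preserves the zero section, and takes $\Lambda_{f+Q}$ to $\Lambda_{g+Q'}$ by the chain rule. Hence
\[
\cP_f\times\cP_Q\cong\cP_g\times\cP_{Q'}.
\]
Write $Q(u)=\frac12u^\top Cu$ with $C$ symmetric, and let $\nu$ be the momentum conjugate to $u$. The linear symplectic map $(a,b)=(u-C^{-1}\nu,\nu)$ shows that $\cP_Q\cong\cT_m$. Likewise $\cP_{Q'}\cong\cT_m$, and Lemma~\ref{lem:cancel} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Generating functions exist by Lemma~\ref{lem:exist}. By definition, the two problems are contact equivalent to $\cP_f$ and $\cP_g$. Now apply Propositions~\ref{prop:forward} and~\ref{prop:backward}.
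\end{proof}

\section{Lagrangian contact problems with parameters}\label{sec:families}

Let $\mu\in(\R^l,0)$. A family is always jointly smooth in $\mu$ and the other variables, and is regarded as a germ at $\mu=0$ and the base point. Families of maps have to respect base points only for $\mu=0$. An {\em unfolding} is a family of functions $f_\mu$ for which $f_0$ is a critical germ. We write $f_\mu\simeq g_\mu$ if $f_\mu=g_\mu\circ r_\mu$ for a family of diffeomorphisms $r_\mu$ with $r_0(0)=0$. The following notions are taken from \cite[\S3]{Offen}, again without the assumption of isolated intersections.

\begin{definition}[parameter-dependent problem, generating family]
A {\em parameter-dependent Lagrangian contact problem} $(X_\mu,\Lambda_\mu,z)$ consists of two families of Lagrangian submanifolds and a point $z\in X_0\cap\Lambda_0$. Choose a symplectic chart centred at $z$ in which $X_0=O$ and $\Lambda_0$ is a graph (Lemma~\ref{lem:exist}). In this chart $X_\mu=\Lambda_{\alpha_\mu}$ and $\Lambda_\mu=\Lambda_{\beta_\mu}$ for unfoldings $\alpha_\mu$ and $\beta_\mu$. We call $f_\mu=\beta_\mu-\alpha_\mu$ a {\em generating family}.
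\end{definition}

The symplectomorphisms $(x,\xi)\mapsto(x,\xi-\nabla\alpha_\mu(x))$ identify the problem with $(O,\Lambda_{f_\mu},0)$.

\begin{definition}[Morse-reduced form]
An unfolding $\varphi_\mu$ is a {\em Morse-reduced form} of $f_\mu$ if $\Hess\varphi_0(0)=0$ and $f_\mu\simeq\varphi_\mu+Q$ for a nondegenerate quadratic form $Q$ in additional variables.
\end{definition}

Such a form always exists. Indeed, choose linear coordinates $(x',x'')$ in which the kernel of $\Hess f_0(0)$ is $\{x''=0\}$, and apply Lemma~\ref{lem:morse} with $y=(\mu,x')$ and $q=x''$. The resulting form $Q$ accounts for the whole rank of the Hessian.

\begin{theorem}\label{thm:param}
Let $(X_\mu,\Lambda_\mu,z)$ and $(X'_\mu,\Lambda'_\mu,z')$ be parameter-dependent Lagrangian contact problems in symplectic manifolds of equal dimension, with generating families $f_\mu$ and $g_\mu$. The following are equivalent.
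\begin{itemize}
\item[(a)] There is a family of symplectomorphisms $\Phi_\mu$ with
\[
\Phi_0(z)=z',\qquad\Phi_\mu(X_\mu)=X'_\mu,\qquad\Phi_\mu(\Lambda_\mu)=\Lambda'_\mu.
\]
\item[(b)] There are nondegenerate quadratic forms $Q,Q'$ in additional variables and a germ $\chi\colon(\R^l,0)\to(\R,0)$ with $f_\mu+Q\simeq g_\mu+\chi(\mu)+Q'$.
\item[(c)] For some germ $\chi\colon(\R^l,0)\to(\R,0)$, the unfoldings $f_\mu$ and $g_\mu+\chi(\mu)$ have the same Morse-reduced forms.
\end{itemize}
\end{theorem}

\begin{proof}
We may take the problems to be $(O,\Lambda_{f_\mu},0)$ and $(O,\Lambda_{g_\mu},0)$.

(a)$\Rightarrow$(b). Follow the proof of Proposition~\ref{prop:forward}, with $A,B,H$ defined by $\Phi_0$ and $f_0$. Then $(\mu,y,\xi)$ are coordinates. Integration along rays in $(y,\xi)$ gives a family $S_\mu$ with $S_\mu(0,0)=0$ which satisfies \eqref{eq:S} for $\Phi_\mu$. From $\Phi_\mu(O)=O$ we get $S_\mu=\xi\cdot s_\mu$. The family
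\[
F_\mu=f_\mu(x)+S_\mu(y,\xi)-\xi\cdot x
\]
equals $f_\mu(x)+\xi\cdot w$ in the coordinates $(\mu,x,\xi,w)$, where $w=s_\mu-x$. We have already shown that $\p^2_{(x,\xi)}F_0(0)$ is invertible. So Lemma~\ref{lem:morse}, with $(\mu,y)$ as parameters, gives $F_\mu=h_\mu(y)+Q'(v)$ in coordinates $(\mu,y,v)$. As before, \eqref{eq:S} and \eqref{eq:crit} yield $\nabla h_\mu=\nabla g_\mu$. Hence $h_\mu=g_\mu+\chi(\mu)$ with $\chi(0)=0$.

(b)$\Rightarrow$(a). The term $\chi(\mu)$ does not change $\Lambda_{g_\mu}$. The cotangent lifts and the linear maps in the proof of Proposition~\ref{prop:backward} give a family of symplectomorphisms $(p,a,b)\mapsto(p',a',b')$. It fixes $0$ for $\mu=0$, and it satisfies \eqref{eq:X} and \eqref{eq:L} with $X=X'=O$, $\Lambda=\Lambda_{f_\mu}$ and $\Lambda'=\Lambda_{g_\mu}$. Choose $t$ for $\mu=0$ as in Lemma~\ref{lem:cancel}, and solve \eqref{eq:loop} for $(a,b)$ as a function of $(\mu,p)$. This defines a family $\Psi_\mu$ with $\Psi_0(0)=0$. The last two paragraphs of the proof of that lemma apply for all $(\mu,p)$ near $(0,0)$ and show that $\Psi_\mu$ is as required.

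(c)$\Rightarrow$(b). If $f_\mu\simeq\varphi_\mu+Q'$ and $g_\mu+\chi(\mu)\simeq\varphi_\mu+Q$, then $f_\mu+Q\simeq g_\mu+\chi(\mu)+Q'$.

(b)$\Rightarrow$(c). Here we use the argument of Greuel and Pfister \cite[Theorem 2.1]{GP}, with parameters. Let $\varphi_\mu$ and $\psi_\mu$ be any Morse-reduced forms of $f_\mu$ and $g_\mu+\chi(\mu)$. It suffices to show $\varphi_\mu\simeq\psi_\mu$. By (b), there are nondegenerate forms $Q_1,Q_2$ and a family of diffeomorphisms $(x,u)\mapsto(y_\mu,v_\mu)$ with
\[
\varphi_\mu(x)+Q_1(u)=\psi_\mu(y_\mu(x,u))+Q_2(v_\mu(x,u)).
\]
Compare Hessians at the origin for $\mu=0$. The derivative of $(y_0,v_0)$ maps the kernel $\{u=0\}$ onto the kernel $\{v=0\}$. Hence $\p_xv_0(0)=0$, the matrices $\p_xy_0(0)$ and $L=\p_uv_0(0)$ are invertible, and $Q_2(Lu)=Q_1(u)$. The equation
\[
v_\mu(x,u)+Lu=0
\]
has Jacobian $2L$ with respect to $u$ at the origin. It therefore has a solution $u=u_\mu(x)$ with $u_0(0)=0$ and $\D u_0(0)=0$. Along this solution $Q_2(v_\mu)=Q_2(-Lu)=Q_1(u)$. Thus $\varphi_\mu=\psi_\mu\circ r_\mu$ for $r_\mu(x)=y_\mu(x,u_\mu(x))$, where $r_0(0)=0$ and $\D r_0(0)=\p_xy_0(0)$ is invertible.
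\end{proof}

In \cite{Offen}, two parameter-dependent problems are called {\em contact equivalent} if (a) holds after one has adjoined dummy parameters and changed the parameters by diffeomorphism germs fixing $0$. {\em Stable right equivalence as unfoldings} is obtained from (c) in the same manner.

\begin{proof}[Proof of Theorem~\ref{thm:families}]
Adjoining dummy parameters to a problem, or reparametrising it, has the same effect on its generating families. The claim is therefore the equivalence of (a) and (c).
\end{proof}

\section{Concluding remarks and consequences}\label{sec:conclusion}

\subsection{Stable contact equivalence}

Problems of possibly different dimensions are called {\em stably contact equivalent} in \cite{Offen} when their generating functions are stably right equivalent. Transverse factors give this relation a geometric description.

\begin{corollary}
Two Lagrangian contact problems $\cP$ and $\cP'$ are stably contact equivalent if and only if $\cP\times\cT_m\cong\cP'\times\cT_{m'}$ for some $m,m'$. The assignment $f\mapsto\cP_f$ induces a bijection from stable right equivalence classes of critical germs to stable contact equivalence classes of problems. Under it, isolated critical points correspond to isolated intersections.
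\end{corollary}

\begin{proof}
If $f$ generates $\cP$, then $f+Q$ generates $\cP\times\cT_m$ for every nondegenerate quadratic form $Q$ in $m$ additional variables. The first claim follows from Theorem~\ref{thm:main}, applied to products of equal dimension. The same theorem shows that taking a generating function is a well-defined inverse of $f\mapsto\cP_f$ on classes. Finally, $O\cap\Lambda_f$ is the critical set of $f$.
\end{proof}

Likewise, by Theorem~\ref{thm:families}, taking a generating family is well defined on classes and inverts $f_\mu\mapsto(O,\Lambda_{f_\mu},0)$. These are the correspondences of \cite[Theorems 1.3 and 1.4]{Offen}.

\subsection{Tangential intersections and analytic germs}

A critical germ with vanishing Hessian is its own Morse-reduced form. Theorem~\ref{thm:GG} is therefore contained in the equivalence of (a) and (c) in Theorem~\ref{thm:param}, with $l=0$.

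The proofs of Propositions~\ref{prop:forward} and~\ref{prop:backward}, including Lemmas~\ref{lem:morse} and~\ref{lem:cancel}, use only Taylor's formula, primitives of closed 1-forms and the implicit function theorem. Both propositions therefore hold, with the same proofs, for real analytic and for holomorphic germs.

\end{document}
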